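\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\dd{{\rm d}}
\newcommand\Q{\mathsf{Q}}
\newcommand\BB{\mathbb{B}}
\newcommand\lla{\langle\!\langle}
\newcommand\rra{\rangle\!\rangle}

\begin{document}

\title{Exact three-body local correlations for Bethe states of one-dimensional multicomponent Bose and Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute exactly the three-body local correlation of the one-dimensional gas of bosons or fermions with $r$ internal components and a component-independent contact interaction. The formula holds for every $r$, for either sign of the coupling, and in every regular Bethe eigenstate of a finite ring. It is a single sum of $3\times3$ determinants over the nested Bethe roots, with entries obtained from one linear system. We give its thermodynamic form for the repulsive Fermi gas in its ground state and for arbitrary macrostates of the repulsive two-component Bose gas. The same expression determines three-site correlations in excited states of the $SU(r)$ spin chain, and it reproduces the known value for the $SU(3)$ ground state.
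\end{abstract}

\maketitle

\emph{Introduction---}
Ultracold atoms confined to one-dimensional tubes can be prepared in several internal states that all interact with the same strength. Fermi gases with up to six such components have been realized~\cite{Pagano}. In units $\hbar=2m=1$, a gas of $N$ bosons or fermions with $r$ components on a ring of length $L$ has the Hamiltonian
\be
H=\int_0^L\dd x\,\big[\partial_x\psi_a^\dagger\partial_x\psi_a+c\,\psi_a^\dagger\psi_b^\dagger\psi_b\psi_a\big],
\label{H}
\ee
where repeated indices are summed. One bosonic component gives the Lieb-Liniger model~\cite{LL}, and the general case is solved by the nested Bethe ansatz~\cite{Yang,Suth,GBL}. This solution provides the spectrum, but not directly the local correlators
\be
\mathcal O_n=\langle\psi^\dagger_{a_1}\cdots\psi^\dagger_{a_n}\psi_{a_n}\cdots\psi_{a_1}\rangle=D^ng_n,
\ee
where $D=N/L$. The case $n=3$ sets the rate of three-body losses, through which it has been measured in Bose gases~\cite{Haller}.

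For one component these quantities are well understood. The Hellmann-Feynman theorem gives $g_2$~\cite{GS}, while $g_3$ was found first in the ground state~\cite{CSZ} and then in general states~\cite{KCI}. Pozsgay obtained a finite-size formula and multiple integrals for all $n$~\cite{Pozs}. Bastianello, Piroli and Calabrese reduced the problem to linear integral equations, starting from a conjecture for the sinh-Gordon theory~\cite{BPC,BP}. They listed gases with several species as an open problem.

For $r\geq2$ much less is known. The Hellmann-Feynman theorem still gives $g_2$~\cite{GBL}, mean currents have been computed in nested models~\cite{PozsLR}, and a LeClair-Mussardo series is available~\cite{HPP}. We know of no closed formula for $g_3$ at finite coupling. The difficulty is already present in the $SU(3)$ spin chain, whose three-site correlations have been computed in the ground state and do not appear to factorize into two-site functions~\cite{RK,BHN}. Recently Fukai related mean values in the XXZ chain to closed operator-valued forms, and asked whether higher forms are needed in other models~\cite{Fukai}.

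This Letter contains two results. The first is a closed formula for $\mathcal O_3$, valid for any number of components, both statistics and both signs of $c$. The second is the corresponding formula for three sites of the $SU(r)$ chain. Both are proved at finite size and rely on no field-theory conjecture. For $r\ge2$ the method does not reach $n\geq4$, for a reason explained below. We state the results first and derive them at the end, with complete proofs in the Supplemental Material.

\emph{The model---}
A Bethe state is labeled by roots $t$ arranged in levels $\ell=0,\dots,r-1$. We write $t\in\ell$ for a root of level $\ell$, and the roots of level $0$ are the momenta $k$. With $E_n(u)=(u+inc/2)/(u-inc/2)$, the momenta obey
\be
e^{ikL}=\begin{cases}\prod_{k'\neq k}E_2(k-k')\big/\prod_{t\in1}E_1(k-t),\\[2pt] \prod_{t\in1}E_1(k-t),\end{cases}
\label{BE0}
\ee
for bosons ($\varsigma=1$) and fermions ($\varsigma=-1$) respectively. A root $t$ of level $\ell\geq1$ obeys
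\be
\prod_{t'\in\ell\pm1}E_1(t-t')=\prod_{t'\in\ell,\,t'\neq t}E_2(t-t').
\label{BE1}
\ee
Twisted boundary conditions are allowed. They multiply these equations by constant phases.

We call a solution \emph{regular} if three conditions hold. (i) Distinct roots of one level do not differ by $0$ or $\pm ic$, and roots of adjacent levels do not differ by $\pm ic/2$. (ii) For each $\ell$, the Jacobian of the equations of levels $\geq\ell$ with respect to the roots of those levels is invertible. (iii) The wave function is nonzero, and at each level the spin vector is a simple joint eigenvector of Yang's operators $T_j$, defined below, among vectors with the same populations. Complex roots are allowed. A state that is a limit of regular ones, for instance when a twist is removed, is covered by taking the limit of our formula.

We use the kernels
\be
\varphi_n(u)=\frac{nc}{u^2+n^2c^2/4},\qquad \Gamma_n(u)=\frac{2u}{u^2+n^2c^2/4},
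\ee
and write $(K*h^{(\ell)})(t)=\sum_{t'\in\ell}K(t-t')h(t')$. For $m=0,1,2$, let $h_m$ solve the linearized Bethe equations
\be
\sum_{\ell'}\sum_{t'\in\ell'}K_{\ell\ell'}(t-t')[h_m(t)-h_m(t')]=\delta_{\ell0}[t^m-Lh_m(t)]
\label{lin}
\ee
for all $t\in\ell$. The nonzero kernels are $K_{\ell,\ell\pm1}=-\varsigma\varphi_1$ and $K_{\ell\ell}=\varsigma\varphi_2$, except that $K_{00}=0$ for fermions.

\emph{Analytic formula for $g_3$---}
Let $\bm h=(h_0,h_1,h_2)$. In every regular Bethe state with $c\neq0$,
\be
\boxed{\ \mathcal O_3=\frac3c\,\mathcal S\ \ \text{(fermions)},\quad \mathcal O_3=\frac3c\,(\mathcal S+\mathcal S_0)\ \ \text{(bosons)}\ }
\label{main}
\ee
where
\begin{align}
\mathcal S=\sum_{\ell=1}^{r-2}\sum_{t\in\ell}\det\big[&\bm h,\ \varphi_1*\bm h^{(\ell+1)},\nonumber\\[-6pt]
&\Gamma_1*\bm h^{(\ell-1)}-\Gamma_2*\bm h^{(\ell)}\big](t),\label{S}\\
\mathcal S_0=\sum_{k}\det\big[&\bm h,\ \varphi_2*\bm h^{(0)}-2\varphi_1*\bm h^{(1)},\nonumber\\[-6pt]
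&\Gamma_2*\bm h^{(0)}\big](k).\label{S0}
\end{align}
Each determinant has the three indicated vectors as columns. Once the roots are known, the evaluation requires only the solution of \eqref{lin}.

For $r\le2$ the sum $\mathcal S$ is empty, as the Pauli principle demands for fermions. For three-component fermions $\mathcal O_n=0$ when $n>3$, so \eqref{main} completes the list of these correlators. It also fixes the counting statistics of triples: as in~\cite{BPC}, a short interval $\delta x$ contains three particles with probability $\mathcal O_3\,\delta x^3/6$ to leading order.

We now pass to the thermodynamic limit. Unlike \eqref{main}, this step uses the customary assumptions of smooth root densities and, where relevant, of the string hypothesis~\cite{Tak}. Sums weighted by $h_m$ become integrals against densities $\rho_m^{(\ell)}$. By \eqref{lin}, these solve the thermodynamic Bethe equations with the same filling functions $\vartheta_\ell$ and with the driving term $1$ replaced by $k^m$. For the repulsive Fermi gas in a state with real roots, such as the ground state at any populations,
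\be
2\pi\rho^{(\ell)}_m=\vartheta_\ell\Big[\delta_{\ell0}\,t^m+\sum_{\ell'}K_{\ell\ell'}*\rho_m^{(\ell')}\Big],
\ee
where $*$ is now the usual convolution. Equation \eqref{S} then holds with $\bm h\to\bm\rho$ and $\sum_t\to\int\dd t$.

For the repulsive two-component Bose gas, Eq.~\eqref{lin} eliminates the spin roots from \eqref{S0}. With $\bm k=(1,k,k^2)$ and $\bm\rho=\bm\rho^{(0)}$ we find
\be
D^3g_3=\frac3c\int\dd k\,\det\big[\bm\rho,\ \Gamma_2*\bm\rho,\ 2\bm k+\varphi_2*\bm\rho\big].
\ee
The spin strings enter only through the linear equations for $\bm\rho$. This expression therefore applies to thermal states, generalized Gibbs ensembles and the local states of generalized hydrodynamics alike.

\emph{Spin-chain correlations---}
If the level-$0$ roots are treated as free parameters $\xi_j$, Eqs.~\eqref{BE1} describe an inhomogeneous $SU(r)$ chain. Let $\Pi_3^-$ be the antisymmetrizer of its first three sites. Set $\eta=ic$, $u_{ij}=u_i-u_j$ and
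\be
F_n(u_1,\dots,u_n)=\prod_{i<j}\frac{u_{ij}}{\eta^2-u_{ij}^2}.
\ee
Our second result is that, in every regular eigenstate,
\be
\langle\Pi_3^-\rangle=\frac{\mathcal S}{12\,c\,F_3(\xi_1,\xi_2,\xi_3)},
\label{chain}
\ee
where $\mathcal S$ is given by \eqref{S} with $\bm h(t)=(\partial t/\partial\xi_1,\partial t/\partial\xi_2,\partial t/\partial\xi_3)$.

The ground state of the infinite $SU(3)$ chain provides an independent test. For $c=2$, the responses of the two levels to $\xi_j$ are densities centered at $\xi_j$, with Fourier transforms $\sinh2p/\sinh3p$ and $\sinh p/\sinh3p$. In the homogeneous limit the determinant becomes a Wronskian, and Fourier transformation gives
\begin{align}
\langle\Pi_3^-\rangle=\frac{16}3\int_0^\infty\!\!\int_0^\infty&\dd y\,\dd z\;b(y)\,b(y+z)\,b(z)\,e^{-2z}\nonumber\\
&\times(y-z)(2y+z)(y+2z),
\end{align}
with $b(y)=e^{-y}/(1+e^{-2y}+e^{-4y})$. Let $\epsilon_j=1,-1,0,1,-1,0,\dots$ for $j\geq0$, and $\zeta_n(a)=\sum_j\epsilon_j(j+a)^{-n}$. Expanding $b$ in exponentials,
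\be
\langle\Pi_3^-\rangle=\sum_{j\geq0}\epsilon_j\sum_{n=1}^4w_n\,\zeta_n(j+1)\,\zeta_{5-n}(j+2),
\ee
with $w=(-2,-1,1,2)$. The first six nonzero terms, $0.469899-0.012673+\dots$, add up to $0.45741$. The two-site identities of Sec.~S6 give the mean transpositions $\langle P_{12}\rangle=-0.70321$ and $\langle P_{13}\rangle=0.04471$. Since $6\langle\Pi_3^-\rangle=1-2\langle P_{12}\rangle-\langle P_{13}\rangle+2\langle P_{12}P_{23}\rangle$, we obtain $\langle P_{12}P_{23}\rangle\simeq0.1914$. This is the value found in~\cite{RK} from functional equations.

\emph{The reduction of the nesting---}
We now derive \eqref{main} and \eqref{chain}. Consider a tensor product of spin spaces in which each factor, called a \emph{line}, carries a parameter $u_j$. Let $P$ exchange two adjacent factors, and let $\Pi_n^\pm$ project $n$ adjacent factors on the subspace where every $P$ equals $\pm1$. A vector given for one ordering of the lines is identified with a vector for any other ordering: the exchange $(i,j)\to(j,i)$ applies $R(u_{ji})$, where
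\be
R(u)=\frac{\eta+uP}{\eta+u}.
\ee
This rule is consistent by the Yang-Baxter equation. Yang's operator $T_j$ moves line $j$ to the last place and then cyclically, with the twist, to the first. The $T_j$ commute~\cite{Yang}.

Let $f(u)=1+\eta/u$, and let $P$ be $\varsigma$ times the flip. For $x_1<\dots<x_N$ the wave function of the gas is
\be
\Psi(x)=\sum_{\sigma\in S_N}\prod_{i<j}f(k_{\sigma_i}-k_{\sigma_j})\,e^{i\sum_jk_{\sigma_j}x_j}\,v_\sigma .
\label{wf}
\ee
Here $v$ is a joint eigenvector of the $T_j$ with $u=k$, and $v_\sigma$ is its form in the ordering $\sigma$.

For an ordered set $A$ of lines, $X_A$ denotes an operator $X$ applied after bringing $A$ to the first places. We write $\langle X\rangle_A=v^*X_Av$, where $v^*$ is the left eigenvector with $v^*v=1$. Letting $v$ follow the parameters $u$, we define the three-forms
\be
\Omega^\pm(u)=6\sum_{|A|=3}F_3(u_A)\,\langle\Pi_3^\pm\rangle_A\,\dd u_A ,
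\ee
where $\dd u_A$ is the wedge product of the $\dd u_a$ with $a\in A$.

The derivation rests on three identities. The first reduces the gas to its spin chain:
\be
\mathcal O_3=6\,\Omega^+(k)(h_0,h_1,h_2).
\label{I}
\ee
For $r=1$ this is the $n=3$ case of Eq.~(5.6) of~\cite{Pozs}. The other two concern chains in which $P$ is the flip. One removes a level of the nesting,
\begin{align}
\Omega^-(t^{(\ell-1)})-\Omega^-(t^{(\ell)})&=\frac1{2c}\sum_{t\in\ell}\dd t\wedge\varphi_1*\dd t^{(\ell+1)}\nonumber\\
&\hspace{-1cm}\wedge\big(\Gamma_1*\dd t^{(\ell-1)}-\Gamma_2*\dd t^{(\ell)}\big),
\label{II}
\end{align}
and the other relates the two projectors,
\begin{align}
\Omega^+(k)-\Omega^-(k)=\frac1{2c}\sum_k\dd k&\wedge\big(\varphi_2*\dd k-2\varphi_1*\dd t^{(1)}\big)\nonumber\\[-6pt]
&\wedge\Gamma_2*\dd k .
\label{III}
\end{align}

The form $\Omega^-$ vanishes when only two components are left. Iterating \eqref{II} therefore gives \eqref{chain}, and adding \eqref{I} and \eqref{III} gives \eqref{main} for bosons. For fermions, $R$ equals up to a scalar the bosonic matrix with $c\to-c$, and $\Pi_3^+$ is the spin antisymmetrizer. Since \eqref{II} is even in $c$, Eq.~\eqref{main} follows again.

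The key to \eqref{I} and \eqref{II} is that $F_3\Pi_3^\pm$ satisfies a cocycle identity, a version of Fukai's closedness condition~\cite{Fukai} for the family $T_j$. It reduces the required overlaps to minors of the inverse Gaudin matrix, as happens without nesting in~\cite{KMT,Pozs}. We obtain these minors from linear relations among overlaps, an idea used for scalar products in~\cite{BS}.

\emph{Conclusions---}
We have obtained the three-body local correlation of the multicomponent gases \eqref{H}, together with the three-site antisymmetrizer of the $SU(r)$ chain, in all regular Bethe states. Only adjacent levels of the nesting are coupled in the result, so its complexity hardly grows with $r$.

Several questions remain. The cocycle identity for $F_n\Pi_n^\pm$ follows from a degree bound that holds only for $n\leq3$, so $g_4$ for $r\geq2$ requires a new idea. For $r\geq3$, and for attractive couplings, our finite-size formula covers complex roots, but we have not rewritten it in terms of string densities. It would also be interesting to treat Bose-Fermi mixtures and correlators resolved by component.

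\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplemental Material}\end{center}

Sections S1--S3 establish a mean value formula for one step of the nesting. Section S4 proves \eqref{I}, and Secs.~S5 and S6 prove \eqref{II} and \eqref{III}. Vectors and operators written in different orderings of the lines are always identified through $R$. A hat denotes the omission of a line.

\section*{S1. Bethe vectors}

Let $V=\mathbb C\mathsf e\oplus V'$. The operator $P$ is the flip when one factor is $\mathsf e$, and $\pm$ the flip on $V'\otimes V'$. The lower sign is needed only in Sec.~S4. Cyclic shifts are products of $P$'s, and the twist is diagonal, with value $z_0$ on $\mathsf e$. \emph{Sites} are lines of type $V$ with parameters $\xi_j$, and \emph{magnons} are lines of type $V'$ with parameters $\lambda_a$.

A \emph{block} with sites $I$ and magnons $A$ is a linear map $V'^{\otimes A}\to V^{\otimes I}$. Two blocks are concatenated by
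\be
\chi\circ\chi'=\prod_{a\in A,\,b\in A'}f(\lambda_{ab})\prod_{i\in I,\,b\in A'}(\xi_i-\lambda_b)\prod_{j\in I',\,a\in A}(\xi_j-\lambda_a+\eta)\;\chi\otimes\chi' .
\label{cat}
\ee
This operation is associative and compatible with reordering inside each block. The one-site blocks are $\theta_0$, which gives the empty site $\mathsf e$, and $\theta_a$, which places magnon $a$ on the site. The Bethe vector $\BB$ is the sum of all their concatenations in which the sites have a fixed order and each magnon occurs once.

For blocks that are antisymmetric in their sites, let $\chi\chi'$ be the concatenation summed with signs over the distributions of the sites between the two factors. Then
\be
\theta_0\theta_0=0,\qquad \theta_0\theta_a+\theta_a\theta_0=0,\qquad \theta_a\theta_b+\theta_b\theta_a=0 .
\label{ext}
\ee
The first relation is immediate. The second states that $R(\xi_{21})$ exchanges $\xi_1$ and $\xi_2$ in the one-magnon vector with components $(\xi_2-\lambda+\eta,\ \xi_1-\lambda)$. For the third, direct computation gives
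\be
\theta_1\theta_2=\frac{\xi_{12}}{F_2(\lambda_1,\lambda_2)}\,\Pi_2^++\frac{f(\lambda_{12})}{f(\xi_{12})}\,Z\,\Pi_2^-,\qquad
Z=2\xi_1\xi_2-(\xi_1+\xi_2)(\lambda_1+\lambda_2-\eta)+2\lambda_1\lambda_2-\eta(\lambda_1+\lambda_2)+\eta^2 .
\label{Y2}
\ee
Exchanging $\lambda_1\leftrightarrow\lambda_2$ and multiplying on the right by $R(\lambda_{21})$ changes the sign of both terms. It follows from \eqref{ext} that $\BB$ does not depend on the order of the sites, and that $Y_A=\theta_{a_1}\cdots\theta_{a_n}$ is antisymmetric in $A$.

Let $[\chi]_I$ be the concatenation of a block on the sites $I$ with the Bethe vector of the remaining sites and magnons. If $\chi$ has $n$ sites and magnons $A$, then for $J=(j_0,\dots,j_n)$
\be
\sum_{i}(-1)^i\Big(\frac{T_{j_i}}{\Lambda_{j_i}}-1\Big)[\chi]_{J\setminus j_i}=\big[\theta_0\chi-(-1)^n\chi\theta_0\big]_J+\sum_{b\notin A}\Big([\theta_b\chi]_J\,\mathcal K_b-(-1)^n[\chi\theta_b]_J\Big),
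\label{tr}
\ee
where, with $T'_b$ denoting Yang's operators for the magnons,
\be
\Lambda_j=z_0\prod_af(\xi_j-\lambda_a),\qquad \mathcal K_b=z_0^{-1}\prod_lf(\xi_l-\lambda_b)^{-1}\prod_{a\neq b}\frac{f(\lambda_{ab})}{f(\lambda_{ba})}\;T_b' .
\ee
To see this, place site $j_i$ last and rotate it to the front. By \eqref{cat}, the result differs from the corresponding concatenation by the factor $\Lambda_{j_i}$ if the site is empty, and by $\Lambda_{j_i}\mathcal K_b$ if it carries magnon $b$. The terms coming from $-1$ are obtained by placing the site immediately after $\chi$.

The case $n=0$ shows that $\Phi=\BB v$ has eigenvalues $\Lambda_j$ whenever $\mathcal K_bv=v$ for all $b$. When $P$ is the flip, these are Eqs.~\eqref{BE1} with $\lambda=t+\eta/2$. We fix such a solution, and a left eigenvector $\Phi^*$ with the same eigenvalues and $\Phi^*\Phi=1$.

A \emph{local vector} on $n$ sites is a family of blocks $\chi(\xi_I|\lambda_A)$, one for each number of magnons, antisymmetric in the sites and independent of the order of the magnons. In products of local vectors, and in $[\chi]_I$, we also sum over the distributions of the magnons. The one-site Bethe vector $\beta$ has $\beta\beta=0$ by \eqref{ext}. We define
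\be
\Q\chi=\beta\chi-(-1)^n\chi\beta,\qquad \lla\chi\rra=\sum_{|I|=n}\Phi^*[\chi]_Iv\;\dd\xi_I .
\ee
Then $\Q^2=0$, and \eqref{tr} gives $\lla\Q\chi\rra=0$.

\section*{S2. Cocycles}

An $n$-\emph{cochain} $X(u_1,\dots,u_n)$ is a combination of permutations of $n$ lines, with rational coefficients, that is antisymmetric in the lines. Its coboundary on the lines $0,\dots,n$ is
\be
\delta X=\sum_{j=0}^n(-1)^j\big(X^{\rm first}_{\hat\jmath}-X^{\rm last}_{\hat\jmath}\big),
\ee
where the superscript gives the position of line $j$. On a longer chain $X_{\hat\jmath}^{\rm first}=T_jX^{\rm last}_{\hat\jmath}T_j^{-1}$, so $\langle\delta X\rangle=0$. We call $X$ a \emph{cocycle} if $\delta X=0$.

A cochain on the sites gives a local vector $X\BB$, with $\lla X\BB\rra=\sum_I\langle X\rangle_I\dd\xi_I$. A cochain on the magnons gives a local vector $YX$, with blocks $Y_AX_A$. By \eqref{ext},
\be
\Q(X\BB)=(\delta X)\BB,\qquad \Q(YX)=Y\delta X .
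\label{QX}
\ee

Call a block \emph{full} if it has as many magnons as sites. At the point $\xi_i=\lambda_i$, the factors $\xi_i-\lambda_b$ in \eqref{cat} remove every term of a full concatenation except those in which each block carries matching sites and magnons. In particular, $Y$ and the full part of $\BB$ both reduce to $\prod_{i<j}(\eta^2-\lambda_{ij}^2)$. Let $\overline\chi$ be the value of the full part of $\chi$ at this point, divided by that product. It is a cochain on the magnons, and
\be
\overline{YX}=X,\qquad\overline{X\BB}=X,\qquad\overline{\Q\chi}=\delta\overline\chi .
\label{bar}
\ee

\emph{Lemma 1.} The cochains $F_3\Pi_3^\pm$ and $F_2\Pi_2^\pm/[(y-u_1)(y-u_2)]$ are cocycles, for any $y$.

\emph{Proof.} The substitution $(P,\eta)\to(-P,-\eta)$ changes $R$ by a scalar, so it suffices to treat $X=F_n\Pi_n^+\prod_ig(u_i)$. The projector $\Pi_n^+$ vanishes in all irreducible representations of $S_{n+1}$ except the trivial and the standard one. We may therefore work in the one-magnon space $\mathbb C^{n+1}$. There the projector that omits line $j$ is $\Pi^+_{n+1}+\frac{n+1}n\Pi'|j\rangle\langle j|\Pi'$, where $\Pi'=1-\Pi_{n+1}^+$ and $|j\rangle$ has the magnon on line $j$ in the ordering considered.

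The Bethe vector has components $B_i(\lambda)=\prod_{l<i}(u_l-\lambda)\prod_{l>i}(u_l-\lambda+\eta)$. Let $C(\lambda)$ be the covector obtained from it by $\eta\to-\eta$. Both are independent of the ordering. With $p_j=\prod_{l\neq j}(u_{jl}^2-\eta^2)$, inspection gives
\be
|j\rangle\langle j|^{\rm first}=B(u_j)C(u_j)/p_j,\qquad |j\rangle\langle j|^{\rm last}=B(u_j+\eta)C(u_j-\eta)/p_j .
\ee
Up to a factor independent of $j$, $(-1)^jF_n(u_{\hat\jmath})$ equals $p_j/\prod_{l\neq j}u_{jl}$. Hence
\be
\delta X\propto\sum_{j=0}^n\frac{W(u_j)/g(u_j)}{\prod_{l\neq j}u_{jl}},\qquad W(\lambda)=\Pi'\big[B(\lambda)C(\lambda)-B(\lambda+\eta)C(\lambda-\eta)\big]\Pi' .
\ee
The leading coefficients of $B$ and $C$ are symmetric, so $\Pi'B$ and $C\Pi'$ have degree at most $n-1$. The two highest powers cancel in $W$, which leaves $\deg W\leq2n-4$. The sum is a divided difference of order $n$, and vanishes if $2n-4+\deg(1/g)\leq n-1$. This holds in both cases of the lemma. It is the bound that fails for $n\geq4$. $\square$

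\section*{S3. Mean values of cocycles}

\emph{Lemma 2.} Let $v$ be a simple joint eigenvector of the $T'_b$ among vectors with the same populations. Let $v(\lambda)$ be its analytic continuation and $\kappa_b(\lambda)$ the eigenvalue of $\mathcal K_b$. Assume that $G_{ba}=\partial\log\kappa_b/\partial\lambda_a$ is invertible. Then every cocycle $X$ on the magnons satisfies
\be
\lla YX\rra=\sum_A\langle X\rangle_A\,\dd\lambda_A ,
\label{mv}
\ee
where $\lambda$ depends on $\xi$ through the Bethe equations.

\emph{Proof.} Keep $\xi$ and $\Phi^*$ fixed, and let $\lambda$ vary near the solution $\lambda^*$. Set $S_{I,A}(\lambda)=\Phi^*[Y_A]_I$. By \eqref{ext}, Eq.~\eqref{tr} with $\chi=Y_A$ becomes
\be
\sum_i(-1)^i\Big(\frac{\Lambda_{j_i}(\lambda^*)}{\Lambda_{j_i}(\lambda)}-1\Big)S_{J\setminus j_i,A}=\sum_bS_{J,bA}\,(\mathcal K_b-1).
\label{kos}
\ee

At $\lambda=\lambda^*$ write $X_Av=\langle X\rangle_Av+w_A$, where $w_A$ lies in the invariant complement of $v$ within its population sector. The cocycle condition gives $\sum_i(-1)^i(\mathcal K_{a_i}-1)w_{A\setminus a_i}=0$ for every set $A=(a_0,\dots,a_n)$. Since $v$ is simple, some combination $M=\sum_b\alpha_b(\mathcal K_b-1)$ is invertible on the complement. Putting $w'_{A'}=M^{-1}\sum_b\alpha_bw_{bA'}$, we obtain $w_A=\sum_i(-1)^i(\mathcal K_{a_i}-1)w'_{A\setminus a_i}$. Therefore
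\be
\sum_AS_{I,A}w_A=\sum_{A'}\sum_bS_{I,bA'}(\mathcal K_b-1)w'_{A'}=0,
\ee
because the left side of \eqref{kos} vanishes at $\lambda^*$.

It remains to find $s_{I,A}=S_{I,A}v$. Apply \eqref{kos} to $v(\lambda)$ and differentiate at $\lambda^*$:
\be
-\sum_i(-1)^i\,\frac{\partial\log\Lambda_{j_i}}{\partial\lambda_a}\,s_{J\setminus j_i,A}=\sum_bs_{J,bA}\,G_{ba}.
\ee
The matrix $G$ is symmetric, by \eqref{HF} below, and $\partial_{\lambda_a}\log\Lambda_j=\partial_{\xi_j}\log\kappa_a$. Differentiating the Bethe equations thus gives $-\partial_{\lambda_a}\log\Lambda_j=\sum_b(\partial\lambda_b/\partial\xi_j)G_{ba}$. It follows that $s_{J,bA}=\sum_i(-1)^i(\partial\lambda_b/\partial\xi_{j_i})\,s_{J\setminus j_i,A}$. Since $s_{\emptyset,\emptyset}=1$, this is the Laplace expansion of $s_{I,A}=\det(\partial\lambda_A/\partial\xi_I)$. $\square$

The hypotheses of Lemma 2 hold at every level of a regular solution, by conditions (ii) and (iii).

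\section*{S4. The continuum limit}

We realize the gas as a limit of chains, in the spirit of~\cite{Pozs}. Take $V'=\mathbb C^r$ with the sign $\varsigma$, and $\mathcal N$ sites with $\xi_l=y_l-\eta/2$. Choose $y_l=y+l|c|$ for $l\leq3$ and $y_l=y$ otherwise, where
\be
y^2=-c/\epsilon,\qquad \epsilon=L/\mathcal N,\qquad z_0^{-1}=\prod_lf(\xi_l).
\ee
Since $f(\xi_l)/f(\xi_l-k)=\exp[i\epsilon k+O(y^{-3})]$, the equations $\mathcal K_bv=v$ with $\lambda=k$ tend to the periodicity conditions of \eqref{wf}. By the implicit function theorem, a regular state of the gas is the limit of lattice solutions to which Lemma 2 applies.

Up to normalization, the amplitude of $\Phi$ for magnons on the sites $n_j$ converges uniformly to $\Psi(\epsilon n)$, after removing the factor $\prod_j\prod_{l<n_j}f(\xi_l)^{-1}$. We need a left eigenvector that converges to $\Psi^\dagger$ after removing the inverse factor.

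For $c<0$ the parameter $y$ is real and the $T_j$ are unitary, so we take $\Phi^*\propto\Phi^\dagger$. For $c>0$ the momenta of the gas are real. Otherwise $\mathcal K_b$, or its inverse, would be a strict contraction for a momentum of extreme imaginary part. In this case we take the transpose of the Bethe vector with $\eta\to-\eta$, inverse twist and roots $k-\eta$, built on $v^*$. It is a left eigenvector because this substitution replaces each $T_j$ by its inverse transpose, and it has the required limit.

Riemann sums now show that the mean $\mathcal P$ of the projector on three occupied first sites is $\epsilon^3[\mathcal O_3+o(1)]$. We compute $\mathcal P$ in a second way. The full part of $\BB$ on these sites equals $y^6[6\Pi_3^++O(1/y)]$. Indeed, its leading coefficient is the wave function \eqref{wf} of three particles at one point. This lies in the range of $\Pi_3^+$, where $R=1$ and $\sum_\sigma\prod f=6$. The correction is a bounded Riemann sum over $N-3$ positions times $O(1/y)$, so
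\be
\mathcal P=6y^6\,\Phi^*[\Pi_3^+]_{123}\,v+o(\epsilon^3).
\ee

Next, $Y\Pi_3^+$ is an antisymmetric polynomial of degree two in each $\xi_i$, hence a multiple of $\Delta=\xi_{12}\xi_{13}\xi_{23}$. Its value at $\xi=\lambda$ gives $YF_3\Pi_3^+=\Delta\,\Pi_3^+$. Lemmas 1 and 2 then yield
\be
\Delta\;\Phi^*[\Pi_3^+]_{123}\,v=\sum_AF_3(k_A)\langle\Pi_3^+\rangle_A\det\frac{\partial k_A}{\partial(\xi_1,\xi_2,\xi_3)} .
\ee
The response $\partial k/\partial\xi_l$ solves a linear system that tends to \eqref{lin}, with $k^m$ replaced by
\be
\frac{-c}{(y_l-k)^2+c^2/4}=-\frac{c}{y_l^2}\sum_{m\geq0}\big[(m+1)k^m+\text{lower powers of }k\big]\,y_l^{-m}.
\ee
By the Cauchy-Binet formula the determinant equals $6\epsilon^3y^{-6}\Delta\,[\det h_m(k_a)+o(1)]$, with $a\in A$. Comparing the two expressions for $\mathcal P$ gives $\mathcal O_3=36\sum_AF_3\langle\Pi_3^+\rangle_A\det h_m(k_a)$, which is \eqref{I}.

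\section*{S5. Removing one level}

From now on $P$ is the flip. We use three local vectors. The first is $\mathcal A=6F_3\Pi_3^-\BB$, so that $\lla\mathcal A\rra=\Omega^-(\xi)$. The second is
\be
\mathcal E=\sum_{j=1}^3(-1)^{3-j}\,\big(YX^{(\xi_j)}\big)(\xi_{\hat\jmath})\circ\beta(\xi_j),\qquad X^{(y)}=\frac{2F_2(\lambda_1,\lambda_2)\,\Pi_2^-}{(y-\lambda_1+\eta)(y-\lambda_2+\eta)} .
\ee
The third lives on two sites and has only a full part,
\be
\mathcal H=\frac{2\phi\,\Pi_2^-}{(\eta-\lambda_{12})f(\xi_{12})},\qquad\phi=\frac{\xi_1+\xi_2-\lambda_1-\lambda_2+2\eta}{\eta}.
\ee
Lemma 1 and \eqref{QX} give $\Q\mathcal A=0$. They also give $\Q\mathcal E=0$, because the spectator site $j$ can be exchanged with the site added by $\Q$ inside the two-site Bethe vector. Thus $\mathcal R=\mathcal A-\mathcal E+\Q\mathcal H$ satisfies $\Q\mathcal R=0$. We show that $\mathcal R=Y\overline{\mathcal R}$. This is an identity between rational functions, so the parameters may be taken generic.

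\emph{Two magnons.} None of the three terms of $\mathcal R$ has a part with fewer than two magnons, and their two-magnon parts vanish on symmetric pairs. For an antisymmetric pair, let $|i\rangle$ be $(-1)^{i-1}$ times the state with the $i$th place empty. On these three vectors $P$ is minus the permutation. A vector is therefore antisymmetric in the sites exactly when its quotient by $\mathcal D=\prod_{i<j}f(\xi_{ij})^{-1}$ is independent of the ordering for the matrix $R$ with $\eta\to-\eta$.

An example of such an order-independent vector is the quadratic polynomial $p(u)$ with components $\prod_{l<i}(\xi_l-u+\eta)\prod_{l>i}(\xi_l-u)$. Its leading coefficient is $\bm 1=(1,1,1)$. Moreover,
\be
p(\xi_j)=\prod_{l\neq j}(\xi_{lj}+\eta)\,|j\text{ last and empty}\rangle,\qquad p(\xi_j+\eta)=\prod_{l\neq j}(\xi_{lj}-\eta)\,|j\text{ first and empty}\rangle .
\ee
For a symmetric function $g$ of two sites, write $g[w]=\sum_jg(\xi_{\hat\jmath})\,w(\xi_j)/\prod_{l\neq j}\xi_{jl}$. If $w=w_2u^2+w_1u+w_0$, Lagrange interpolation shows that $g=1$, $\xi_1+\xi_2$ and $\xi_1\xi_2$ give $w_2$, $-w_1$ and $w_0$ respectively. With $q(u)=(u-\lambda_1)(u-\lambda_2)$, the two-magnon parts are
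\be
\mathcal A=2\mathcal D\,(\eta+\lambda_{12})\bm 1,\qquad \mathcal E=\frac{2\mathcal D\,Z[p]}{\eta-\lambda_{12}},\qquad \Q\mathcal H=\frac{2\mathcal D}{\eta-\lambda_{12}}\,\phi\big[q(u)p(u+\eta)-q(u+\eta)p(u)\big].
\ee
The last two follow from \eqref{cat} and \eqref{Y2}. For the first, $\Pi_3^-\BB$ is independent of the ordering and has degree at most two in each $\xi_i$, so it is a multiple of $\prod_{i<j}(\eta-\xi_{ij})\bm 1$. The coefficient of $\xi_3^2$ fixes the multiple to be $(\eta+\lambda_{12})/3$, because the full part of $\BB\Pi_2^-$ on two sites is $(\eta+\lambda_{12})(\eta-\xi_{12})\Pi_2^-$.

Now every quadratic polynomial $w$ satisfies
\be
Z[w]=(\eta^2-\lambda_{12}^2)\,w_2+\phi\big[q(u)w(u+\eta)-q(u+\eta)w(u)\big].
\ee
Indeed, on the basis $w=1,u,q$ both sides equal $2$, $\lambda_1+\lambda_2-\eta$ and $\eta^2-\lambda_{12}^2$. Taking $w=p$ shows that the two-magnon part of $\mathcal R$ vanishes.

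\emph{Three magnons.} By \eqref{bar}, $\overline{\mathcal R}$ is a cocycle. Hence $\mathcal R'=\mathcal R-Y\overline{\mathcal R}$ is full, obeys $\Q\mathcal R'=0$, and vanishes at $\xi=\lambda$. With $q(u)=\prod_{a=1}^3(u-\lambda_a)$, the three-magnon part of $\Q\mathcal R'=0$ reads
\be
\sum_{j=1}^4(-1)^j\big[q(\xi_j)\,\mathsf e\otimes\mathcal R'(\xi_{\hat\jmath})-q(\xi_j+\eta)\,\mathcal R'(\xi_{\hat\jmath})\otimes\mathsf e\big]=0 .
\ee
Suppose that $\mathcal R'$ vanishes whenever $s\geq1$ of its sites are set equal to distinct roots $\lambda_a$. This is true for $s=3$. Set $s$ of the four sites equal to distinct roots. The terms in which $j$ is one of the other sites vanish by assumption, and $q(\xi_j)=0$ in the rest. The four subspaces in which site $j$ is last and empty are linearly independent for generic parameters, since they are so at $\eta=0$. Each remaining $\mathcal R'(\xi_{\hat\jmath})$ therefore vanishes, which is the assumption for $s-1$. By induction $\mathcal R'=0$.

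\emph{Mean values.} We have shown that $\mathcal A=\mathcal E+Y\overline{\mathcal R}-\Q\mathcal H$, with $\overline{\mathcal R}=6F_3\Pi_3^--\overline{\mathcal E}+\delta\overline{\mathcal H}$. Here $\overline{\mathcal E}=\sum_j(-1)^{3-j}X^{(\lambda_j)}_{\hat\jmath}$, with line $j$ last. Apply Lemma 2 to the cocycles $X^{(\xi_j)}$ and $\overline{\mathcal R}$, and use $\lla\Q\mathcal H\rra=0$ and $\langle\delta\overline{\mathcal H}\rangle=0$. The result is
\be
\Omega^-(\xi)-\Omega^-(\lambda)=\sum_j\omega(\xi_j)\wedge\dd\xi_j-\sum_a\omega(\lambda_a)\wedge\dd\lambda_a,\qquad \omega(y)=\sum_{a<b}\langle X^{(y)}\rangle_{ab}\,\dd\lambda_a\wedge\dd\lambda_b .
\label{rec}
\ee

\section*{S6. Two-site identities}

Consider a chain with parameters $u_a$ and eigenvalues $\Lambda_a$. In the ordering $(a,b,\dots)$, the operator $T_a$ depends on $u_b$ only through its first factor $R(u_{ba})$. The Hellmann-Feynman theorem gives, for $b\neq a$,
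\be
\partial_{u_b}\log\Lambda_a=i\varphi_2(u_{ab})\langle\Pi_2^-\rangle_{ab},
\label{HF}
\ee
which is symmetric in $a$ and $b$ and holds for either sign of $P$. When $P$ is the flip, $\Lambda_a\propto\prod_tE_1(u_a-t)$, where $t$ runs over the next level. Hence
\be
\dd u_a\wedge\sum_b\varphi_2(u_{ab})\langle\Pi_2^-\rangle_{ab}\,\dd u_b=\dd u_a\wedge(\varphi_1*\dd t)(u_a).
\label{HF2}
\ee
We also have $F_2=-u_{ab}\varphi_2(u_{ab})/2c$. For any symmetric $w_{ab}$, partial fractions then give
\be
\sum_{a<b}\frac{F_2(u_a,u_b)\,w_{ab}\,\dd u_a\wedge\dd u_b}{(y-u_a)(y-u_b)}=-\frac1{2c}\sum_{a,b}\frac{\varphi_2(u_{ab})\,w_{ab}\,\dd u_a\wedge\dd u_b}{y-u_a}.
\label{pf}
\ee

\emph{Proof of \eqref{II}.} Put $\xi=t^{(\ell-1)}$ and $\lambda=t^{(\ell)}+\eta/2$ in \eqref{rec}. Apply \eqref{pf} and \eqref{HF2} to $\omega$, and use $1/(u-n\eta/2)=[\Gamma_n(u)+i\varphi_n(u)]/2$. The right side of \eqref{rec} becomes
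\be
\frac1{2c}\sum_{t\in\ell}\dd t\wedge\varphi_1*\dd t^{(\ell+1)}\wedge\big[(\Gamma_1+i\varphi_1)*\dd t^{(\ell-1)}-(\Gamma_2+i\varphi_2)*\dd t^{(\ell)}\big].
\ee
The differential of \eqref{BE1} shows that $\varphi_1*\dd t^{(\ell-1)}-\varphi_2*\dd t^{(\ell)}$ equals $-\varphi_1*\dd t^{(\ell+1)}$ up to a multiple of $\dd t$. The terms with the explicit factor $i$ therefore drop out, and \eqref{II} follows.

\emph{Proof of \eqref{III}.} On three lines put $x=u_{21}$ and $y=u_{32}$. The exchange of lines $1$ and $3$ is $P^{\rm last}=R_{23}(y)^{-1}P_{12}R_{23}(y)$ when line $2$ is moved last, and $P^{\rm first}=R_{12}(x)^{-1}P_{23}R_{12}(x)$ when it is moved first. Multiplying out,
\be
\frac{y^2-\eta^2}{y}P^{\rm last}+\frac{x^2-\eta^2}{x}P^{\rm first}=(x+y)P_{13}-\eta^2\Big(\frac{P_{12}}y+\frac{P_{23}}x\Big),
\ee
where $P_{13}=P_{12}P_{23}P_{12}$. Both operators on the left have the mean $\langle P\rangle_{\hat2}$. It follows that
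\be
3\langle\Pi_3^+-\Pi_3^-\rangle=\langle P_{12}+P_{23}+P_{13}\rangle=\sum_{j=1}^3\Big(1+\frac{\eta^2}{\prod_{l\neq j}u_{jl}}\Big)\langle P\rangle_{\hat\jmath}\,,
\ee
a relation familiar from the $SU(2)$ chain~\cite{BKS}. Multiplying by $2F_3$ and summing over triples gives
\be
\Omega^+-\Omega^-=\sum_\pm\sum_j\sum_{a<b}\frac{F_2(u_a,u_b)\langle P\rangle_{ab}}{(u_{ja}\pm\eta)(u_{jb}\pm\eta)}\,\dd u_a\wedge\dd u_b\wedge\dd u_j .
\ee
Finally, apply \eqref{pf} with $w_{ab}=1-2\langle\Pi_2^-\rangle_{ab}$, then \eqref{HF2} and $\sum_\pm(u_{ja}\pm\eta)^{-1}=-\Gamma_2(u_{aj})$. This gives \eqref{III} and completes the proof of \eqref{main} and \eqref{chain}.

\end{document}
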